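\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[What Gopakumar--Vafa invariants determine]{Gopakumar--Vafa invariants determine the topology of a flop, but not its Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Wemyss showed that Gopakumar--Vafa (GV) invariants do not determine a smooth threefold flop up to isomorphism. We show that they do not even determine its Dynkin type: we give explicit $cE_7$ and $cE_8$ flops with the same invariants. We find all types for which this happens; it requires three or four exceptional curves. We then identify what GV invariants do classify. Two flops, with any number of curves, have the same GV invariants if and only if they are connected by deformations with constant Milnor number. Two single-curve flops have the same GV invariants if and only if their singularities have the same embedded topological type. The proofs use an extension of the Katz--Morrison theorem to any number of curves.
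\end{abstract}
\maketitle

\section{Introduction}

We work with complex analytic germs. A \emph{flop} is a small resolution $f\colon X\to Z$ of an isolated Gorenstein threefold singularity $(Z,0)$. Thus $X$ is smooth, and the exceptional set is a union of rational curves $C_1,\dots,C_r$ with $r\ge1$.

By Reid \cite{Rei}, $Z$ is a hypersurface in $\C^4$ whose general hyperplane section $S$ is a Du Val singularity, with Dynkin diagram $\Gamma$ say. The surface $f^{-1}(S)$ is obtained from the minimal resolution of $S$ by contracting the curves in a subdiagram $J\subsetneq\Gamma$. The other vertices are called \emph{marked}, and they correspond to the $C_i$. We call $\Gamma$ the \emph{Dynkin type} and $(\Gamma,J)$ the \emph{marked diagram} of the flop.

For $\beta\in H_2(X,\Z)=\Z^r$, the GV invariant $n_\beta$ is the number of curves of class $\beta$ in a small deformation of $X$ whose exceptional curves are disjoint $(-1,-1)$-curves \cite{BKL,NW}. Two flops have \emph{the same GV invariants} if the functions $\beta\mapsto n_\beta$ agree for some numbering of their curves.

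\subsection*{What was known}
Brown and Wemyss \cite{BW18} found two single-curve flops of type $D_4$ with the same GV invariants whose singularities, and whose contraction algebras, are not isomorphic. Kawamata \cite{Kaw} and van Garderen \cite{vG} constructed arbitrarily large finite sets of such flops, and van Garderen showed that their Hodge-theoretic refined invariants agree too.

The strongest results to date come from Brown and Wemyss's classification of single-curve flops, first in type $D_4$ \cite{BW21} and recently in all types \cite{BW26}. They list all the GV invariants that occur (\cite[Cor.~1.6]{BW26}; see also Karmazyn--Pan \cite[Prop.~E]{KP}). They also show that in each length $3,4,5,6$ there are continuous families of non-isomorphic flops with the same invariants. For several curves, Nabijou and Wemyss \cite{NW} determine which $n_\beta$ are nonzero, and Zhang \cite{Zha} studies which values occur in type $A$.

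In all of these examples, the flops that share GV invariants also share a marked diagram. For one curve this is forced: the GV invariants determine the length, and the length determines the diagram by Katz--Morrison \cite{KM}. Accordingly, \cite{BW18} describes GV invariants as a refinement of the Dynkin type.

\subsection*{What is new}
With several curves, GV invariants do not refine the Dynkin type.

\begin{mainthm}\label{A}
Let $k\ge1$. The singularities
\[
Z_7\colon\ x^2+y^3+yz^3+tz^4+t^{12k+3}=0,\qquad
Z_8\colon\ x^2+y^3+z^5+tz^4+t^{12k+3}=0
\]
have small resolutions with four exceptional curves, and the following hold.
\begin{enumerate}
\item The Dynkin types are $E_7$ and $E_8$ respectively.
\item The GV invariants are the same. In both cases the four curves are the simple roots of a root system $F_4$. We have $n_\beta=k$ for long positive roots, $n_\beta=2k+1$ for short positive roots, and $n_\beta=0$ otherwise.
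\item The contraction algebras are not isomorphic, or even derived equivalent.
\end{enumerate}
\end{mainthm}

The next theorem describes this failure completely. Call a flop \emph{exceptional} if $\Gamma=E_8$ and $J$ has type $D_4$ or $D_4+A_1$.

\begin{mainthm}\label{B}
Two flops with the same GV invariants have isomorphic marked diagrams, unless one is exceptional and the other has Dynkin type $E_7$. Every exceptional flop has the same GV invariants as some flop of type $E_7$. Hence the GV invariants determine the Dynkin type of all $r$-curve flops if and only if $r\notin\{3,4\}$.
\end{mainthm}

Our main theorem describes the fibres of the map from flops to their GV invariants. A \emph{family of flops} over a connected smooth curve $\Sigma$ consists of a flat map $\mathcal Z\to\Sigma$ with a section and a proper map $\mathcal X\to\mathcal Z$, with $\mathcal X$ smooth over $\Sigma$, such that each fibre is a flop when taken as a germ along the section. Call two flops \emph{equisingular} if they are joined by a finite chain of such families in which the Milnor number $\mu(Z_s)$ is constant.

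\begin{mainthm}\label{C}
For flops $X\to Z$ and $X'\to Z'$, consider the following statements.
\begin{enumerate}
\item[(a)] They have the same GV invariants.
\item[(b)] They are equisingular.
\item[(c)] The germs of pairs $(\C^4,Z)$ and $(\C^4,Z')$ are homeomorphic.
\end{enumerate}
Then \textup{(a)}$\Leftrightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}. If $X$ has one exceptional curve, all three are equivalent.
\end{mainthm}

So in the single-curve setting of \cite{BW18,BW26}, the GV invariants are a complete invariant of the embedded topological type. In particular there is exactly one topological type in each of the lengths $4$, $5$ and $6$. Also, the dimension $\sum j^2n_j$ of the contraction algebra \cite{Toda} is a topological invariant. We make no claim about a converse to (b)$\Rightarrow$(c) when $r>1$.

Both Theorem~\ref{B} and Theorem~\ref{C} use the following classification. Let $\ell(\Gamma)$ be the largest coefficient of the highest root. It equals $1,2,3,4,6$ in types $A_n,D_n,E_6,E_7,E_8$ respectively. Call $J\subsetneq\Gamma$ \emph{admissible} if every component of $J$ has Coxeter number at most $\ell(\Gamma)$.

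\begin{mainthm}\label{D}
A pair $(\Gamma,J)$ is the marked diagram of a flop if and only if $J$ is admissible.
\end{mainthm}

For $r=1$ this gives the six diagrams of \cite{KM}. For types $A$ and $D$ compare \cite{Kat}.

\subsection*{Sources of the method}
We describe flops by arcs in a quotient of a Cartan subalgebra, following \cite{Pin,KM,BKL}. Puiseux lifts of these arcs are used in \cite{KP} to compute single-curve GV invariants. The idea of stratifying arcs by their monodromy and the valuations of the roots is due to Goresky, Kottwitz and MacPherson \cite{GKM}. The jump from $E_7$ to $E_8$ at constant Milnor number is an instance of the phenomenon discovered by Brian\c con and Speder \cite{BS}, whose equations resemble those of Theorem~\ref{A}. Proposition~\ref{seifert} is a threefold analogue of Kaenders's formula for plane curves \cite{Kae}.

\section{Flops and arcs}

Let $\Phi\subset V$ be the root system of $\Gamma$, in a complex vector space $V$, with Weyl group $W$ and Coxeter number $h$. Roots have square $2$, and we regard them as linear forms on $V$. Vertices are numbered as in \cite{Bou}. For a subdiagram $K$ we write $\Phi_K,V_K,W_K$ for the corresponding objects and $x_K$ for the orthogonal projection of $x\in V$ to $V_K$. If $K$ is connected, $h_K$ is its Coxeter number, so that $|\Phi_K|=h_K|K|$.

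Given $J$, let $\pi\colon\Z\Phi\to\Z^r$ record the coefficients at the marked vertices. Put
\[
\cR=\pi(\Phi)\setminus\{0\},\qquad \Phi_\beta=\{\alpha\in\Phi:\pi(\alpha)=\beta\}\quad(\beta\in\cR).
\]
We use the following Du Val equations $F_0$ and monomial bases $M_i$ of their Milnor algebras. Each $F_0$ has weight $h$. The variable $z$ has the least weight, and this weight is $\ell(\Gamma)$.
\[
\begin{array}{c|l|l|c|l}
\Gamma&F_0&\wt(x,y,z)&h&M_i\\ \hline
A_n&xy+z^{n+1}&(\frac{n+1}2,\frac{n+1}2,1)&n+1&z^j\ (j\le n-1)\\
D_n&x^2+y^2z+z^{n-1}&(n-1,n-2,2)&2n-2&y,\ z^j\ (j\le n-2)\\
E_6&x^2+y^3+z^4&(6,4,3)&12&z^j,\ yz^j\ (j\le2)\\
E_7&x^2+y^3+yz^3&(9,6,4)&18&y,\ yz,\ z^j\ (j\le4)\\
E_8&x^2+y^3+z^5&(15,10,6)&30&z^j,\ yz^j\ (j\le3)
\end{array}
\]

We quote the following standard facts.

\smallskip\noindent\textbf{(F1)} \cite{Slo,KM}. The semiuniversal deformation $\mathcal S=\{F_0+\sum\varepsilon_iM_i=0\}$ has base $V/W$. The $\varepsilon_i$ are homogeneous basic invariants, of degrees $d_i=h-\wt M_i$. The singularities of the fibre over the image of $u\in V$ are given by the components of $\Phi\cap u^\perp$.

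\smallskip\noindent\textbf{(F2)} \cite{Pin,KM,Rei}. The partial resolution defined by $J$ has a semiuniversal deformation $\mathcal Y\to V/W_J$, which is a simultaneous partial resolution of the pullback of $\mathcal S$. The singularities of its fibre over the image of $u$ are given by $\Phi_J\cap u^\perp$. Near the singular point belonging to a component $K$ of $J$, the family is induced by the projection $V/W_J\to V_K/W_K$. If $X\to Z$ is a flop and $\{t=0\}$ is any Du Val hyperplane section, then its preimage is such a partial resolution, and the flop is the pullback of $\mathcal Y\to\mathcal S$ along an arc $g\colon(\C,0)\to(V/W_J,0)$ with parameter $t$. Any identification of the dual graph with $\Gamma$ may be used here, because diagram automorphisms are induced by automorphisms of the Du Val singularity.

\smallskip\noindent\textbf{(F3)} \cite[\S2]{BKL}, \cite[\S3]{NW}. A general perturbation of $g$ deforms the exceptional set into disjoint $(-1,-1)$-curves. For positive $\beta\in\cR$, the invariant $n_\beta$ is the order along $g$ of the $W_J$-invariant $\prod_{\alpha\in\Phi_\beta}\alpha$. All other $n_\beta$ vanish. The total count in each class is preserved by small deformations of $X$.

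\smallskip\noindent\textbf{(F4)} (The formula of L\^e, Greuel and Teissier; see \cite[Chs.~4, 5]{Loo}.) Let $\Delta=\prod_{\alpha\in\Phi}\alpha$ be the reduced discriminant of $\mathcal S$. Let $g$ be an arc in $V/W$ with $\Delta\circ g\ne0$, and suppose the fibre over $g(0)$ has exactly one singular point, of type $\Gamma_0$. Then $\ord(\Delta\circ g)=\mu+|\Gamma_0|$, where $\mu$ is the Milnor number of the total space of $g^*\mathcal S$ at that point.

\smallskip\noindent\textbf{(F5)} \cite{Spr}. The elements of an irreducible Weyl group having the eigenvalue $e^{2\pi i/h}$ form one conjugacy class, the Coxeter elements. The corresponding eigenspace is a line on which no root vanishes. A Coxeter element has order $h$ and fixes no nonzero vector.

\smallskip
Lift an arc $g\colon(\C,0)\to(V/W_J,0)$ to a convergent Puiseux series $\gamma=\sum_{q>0}\gamma_qt^q$ with $\gamma_q\in V$. The lift is unique up to $W_J$. Let $v$ be the $t$-adic valuation, and put
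\[
v_\alpha=v(\alpha(\gamma)).
\]
The basic invariants have no common zero except the origin, so
\begin{equation}\label{val}
v(\gamma)=\min_i\frac{\ord\varepsilon_i(\gamma)}{d_i}\ \ge\ \frac1h .
\end{equation}
Equality holds exactly when the coefficient of the monomial $1$ has order one, that is, when the total space of the pullback of $\mathcal S$ is smooth.

Apply this to each component of $J$. By (F1) and (F2), the arc defines a flop if and only if all the $v_\alpha$ are finite and $v(\gamma_K)=1/h_K$ for every component $K$ of $J$. We then call $\gamma$ a \emph{flop arc}.

A flop arc has a \emph{monodromy} $w=\prod_Kw_K\in W_J$, determined by $w\gamma_q=e^{2\pi iq}\gamma_q$ for all $q$. Clearly $v_{w\alpha}=v_\alpha$. Let $u_K$ be the leading coefficient of $\gamma_K$. Applying (F5) to $u_K$ shows that $w_K$ is a Coxeter element of $W_K$, and that
\begin{equation}\label{vJ}
v_\alpha=1/h_K\qquad(\alpha\in\Phi_K).
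\end{equation}
Set $n_{-\beta}=n_\beta$ and $N=\sum_{\beta>0}n_\beta$. Then (F3) reads
\begin{equation}\label{GV}
n_\beta=\sum_{\alpha\in\Phi_\beta}v_\alpha\qquad(\beta\in\cR).
\end{equation}
In particular $\cR$ is the support of the GV invariants. Finally, \eqref{vJ} and \eqref{GV} give $\ord\Delta(\gamma)=2N+|J|$. So (F4) yields the formula
\begin{equation}\label{mu}
\mu(Z)=2N-r ,
\end{equation}
which is familiar from the topology of conifold transitions.

\section{General hyperplane sections}

Call a hyperplane section of $Z$ \emph{general} if its Milnor number is as small as possible. This is the case for a generic section.

\begin{prop}\label{general}
Let $\{t=0\}$ be a Du Val section of a flop, with marked diagram $(\Gamma,J)$. It is general if and only if $J$ is admissible.
\end{prop}

\begin{proof}
Write $\ell=\ell(\Gamma)$. The projection of $\gamma$ to $V_J^\perp$ is a power series in $t$, and $v(\gamma_K)=1/h_K$. So $J$ is admissible if and only if $v(\gamma)\ge1/\ell$. By \eqref{val}, this says that
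\[
F=F_0+\sum\varepsilon_i(t)M_i
\]
has no term of weight less than $h$ when $t$ is given weight $\ell$.

Suppose there is no such term. Consider a section $t=\phi(x,y,z)$, where $\phi(0)=0$ and the linear part of $\phi$ is small. Its equation has no term of weight less than $h$, and its part of weight $h$ is a small perturbation of $F_0$. So it is semiquasihomogeneous with Milnor number $|\Gamma|$. These sections include generic ones. Hence $\{t=0\}$ is general.

Now suppose there is such a term. Consider the section $t=cz$ for small generic $c$. Distinct monomials $t^jM_i$ become distinct monomials $c^jz^jM_i$ in $c,y,z$, so a term of weight less than $h$ survives. We check in each type that the Milnor number drops.

In type $A_n$ the section is $xy+p_0(z)$ with $\ord p_0\le n$, which has Milnor number less than $n$.

In type $D_n$ it is $x^2+y^2z+yp_1(z)+p_0(z)$, where $2\ord p_1<n$ or $\ord p_0<n-1$. If $\ord p_1=1$, it is at worst a node. Otherwise, completing the square gives $x^2+y^2z+p_0-p_1^2/4z$. The monomials of $p_1^2/z$ have the form $c^jz^{j-1}$, while those of $p_0$ have the form $c^jz^{j'}$ with $j'\ge j$. So they do not cancel, and $p_0-p_1^2/4z$ has order at most $n-2$. The Milnor number is therefore at most $n-1$.

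In type $E$ the section is $x^2+y^3+yp_1(z)+p_0(z)$. Such a singularity has type $E_6$, $E_7$ or $E_8$ exactly when $(\ord p_1,\ord p_0)$ is $(\ge3,4)$, $(3,\ge5)$ or $(\ge4,5)$ respectively. The condition for type $\Gamma$ excludes terms of weight less than $h$. So the section is a small deformation of the singularity $\Gamma$ that is not of type $\Gamma$, and it has smaller Milnor number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Proposition~\ref{general}, it suffices to find a flop arc for every $J$. Take $\gamma=\lambda t+\sum_Ku_Kt^{1/h_K}$. Here $\lambda\in V_J^\perp$ is generic, and $u_K\ne0$ is an eigenvector of a Coxeter element of $W_K$ with eigenvalue $e^{2\pi i/h_K}$.
\end{proof}

\section{The explicit pair}

\begin{proof}[Proof of Theorem~\ref{A}]
We treat both cases together. Put $(\Gamma,d)=(E_7,2)$ for $Z_7$ and $(\Gamma,d)=(E_8,6)$ for $Z_8$. The family $F_0+az^4+b=0$ is weighted homogeneous, with $a$ of weight $d$ and $b$ of weight $h$. It is induced by a $\C^*$-equivariant map to $V/W$; for $E_8$, substitute $z-a/5$ for $z$. Our threefold is its restriction to the arc $(a,b)=(t,t^{12k+3})$. Let $\gamma$ be a Puiseux lift of this arc to $V$.

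\emph{Valuations.} The series $t^{-1/d}\gamma$ lies over $(a,b)=(1,t^{12(k-1/d)})$. So it tends to a point $u=\gamma_{1/d}$ lying over $(1,0)$. The surface $F_0+z^4=0$ has exactly one singular point, of type $E_6$. Hence $\Theta=\Phi\cap u^\perp$ is a root system of type $E_6$, and $v_\alpha=1/d$ for $\alpha\notin\Theta$.

The map $V/W(\Theta)\to V/W$ is a local isomorphism at the image of $u$, so the line $b\mapsto(1,b)$ lifts to $V/W(\Theta)$. By \eqref{val} for $E_6$, each of the $72$ roots of $\Theta$ has $b$-adic valuation at least $1/12$ along this line. The total space over the line is smooth, so by (F4) these valuations sum to $6$. They therefore all equal $1/12$. Returning to $\gamma$, we obtain
\[
v_\alpha=k\quad(\alpha\in\Theta),\qquad v_\alpha=1/d\quad(\alpha\notin\Theta).
\]

\emph{Monodromy.} Let $w\in W$ be the monodromy of $\gamma$. It preserves $\Theta$. It also fixes $\gamma_k$, on which no root of $\Theta$ vanishes. So it preserves a positive system of $\Theta$, and acts on $\Theta$ as a diagram automorphism.

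Suppose this automorphism were trivial. Then $w$ would lie in the group generated by reflections in roots orthogonal to $\Theta$. That group is trivial in $E_7$ and is $W(A_2)$ in $E_8$. In neither case does it contain an element with eigenvalue $e^{2\pi i/d}$, whereas $wu=e^{2\pi i/d}u$. So $w$ acts on $\Theta$ as the nontrivial diagram automorphism. Its eigenvalues on $\Theta^\perp$ are $-1$ for $E_7$ and $e^{\pm2\pi i/6}$ for $E_8$. Hence the fixed space $V^w$ is the four-dimensional fixed space of the diagram automorphism of $E_6$.

\emph{Restricted roots.} Choose simple roots so that $\Phi\cap(V^w)^\perp=\Phi_J$ for a subdiagram $J$. Since $w$ fixes $V^w$ pointwise, it lies in $W_J$. So $\gamma$ defines an arc in $V/W_J$, we have $V_J=(V^w)^\perp$, and $\pi$ can be identified with orthogonal projection to $V^w$.

Under this projection $\Theta$ folds onto $F_4$, with one root over each long root and two over each short root. Each of the two $27$-element minuscule orbits of $E_6$ projects to the $24$ short roots, once each, and to $0$ three times. In $E_7$, the roots outside $\Theta$ restrict to one copy of each of these two orbits. In $E_8$ they restrict to three copies of each, and six further roots are orthogonal to $\Theta$.

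Thus $\Phi_J$ has rank $3$ and $6$ roots in $E_7$, and has rank $4$ and $24$ roots in $E_8$. So $J$ has type $3A_1$ or $D_4$ respectively. Its components have Coxeter number $d$, and its roots have valuation $1/d$. Therefore $\gamma$ is a flop arc, with $r=4$.

In both cases $\cR=F_4$, and the curve classes form a base of it. Exactly $d$ roots outside $\Theta$ lie over each short root, and none lies over a long root. By \eqref{GV}, $n_\beta=k$ for long $\beta$, and $n_\beta=2k+d\cdot\frac1d=2k+1$ for short $\beta$. This proves (2).

Both $J$ are admissible, so Proposition~\ref{general} gives (1). Finally, flops with derived equivalent contraction algebras have isomorphic completed singularities; this is the Donovan--Wemyss conjecture, proved in \cite{JKM}. So (1) implies (3).
\end{proof}

As a check, \eqref{mu} gives $\mu=72k+20$. This is the Milnor number of $x^2+y^3+tz^4+t^{12k+3}$, which is the quasihomogeneous principal part of both equations.

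\section{Families with constant Milnor number}

\begin{lemma}\label{mutoGV}
Equisingular flops have the same GV invariants.
\end{lemma}

\begin{proof}
It suffices to compare a fibre $X_0\to Z_0$ of a $\mu$-constant family with a nearby fibre $X_s\to Z_s$. The Milnor numbers of the singular points of $Z_s$ sum to at most $\mu(Z_0)$. So the point on the section is the only singular point, and all exceptional curves of $X_s$ lie over it.

Let $\sigma\colon H_2(X_s)\to H_2(X_0)$ be the specialisation map, where $X_s$ is taken as a germ along its exceptional set. Deformation invariance (F3) gives
\[
n_\beta(X_0)=\sum_{\beta'>0,\ \sigma(\beta')=\beta}n_{\beta'}(X_s)\qquad(\beta>0).
\]
So $N$ is constant, and by \eqref{mu} so is $r$. Each curve class $[C_i]$ of $X_0$ has nonzero invariant, so $\sigma$ is surjective, and hence an isomorphism. It identifies the GV invariants. It also identifies the classes of the irreducible curves, since these are the indecomposable positive elements of the support.
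\end{proof}

\begin{prop}\label{twin}
Every exceptional flop is equisingular to a flop of type $E_7$.
\end{prop}

\begin{proof}
Let $\gamma$ be the flop arc, and let $K\subset J$ be the $D_4$ component. Use coordinates on $V_K$ in which the roots are $\pm e_i\pm e_j$. Let $\theta$ be the cyclic permutation of the first three coordinates. Then $-\theta$ is a Coxeter element, so we may assume $w_K=-\theta$.

Let $U\subset V_K$ be the plane spanned by the $e_i-e_j$ with $i,j\le3$. Write $\gamma=\xi+\eta$ according to $V=U\oplus U^\perp$, and put $\tau=t^{1/2}$. Since $J$ is $D_4$ or $D_4+A_1$, the monodromy $w$ acts on $U^\perp$ as an involution. So $\eta$ is a power series in $\tau$ without constant term.

The coordinates $\xi_1,\xi_2,\xi_3$ of $\xi$ have sum zero and valuation $1/6$. The monodromy permutes them and changes their signs. Hence they are the roots, for $s=0$, of a cubic
\[
P_s(\zeta)=\zeta^3-(p_1(t)+s)\zeta-\tau p_0(t),\qquad p_0,p_1\in\C\{t\},\quad p_1(0)=0,\quad p_0(0)\ne0 .
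\]
Let $\xi^s\in U$ be the vector of roots of $P_s$, and put $\gamma^s=\xi^s+\eta$. Reordering the roots changes $\gamma^s$ by an element of $S_3\subset W_J$. Replacing $\tau$ by $-\tau$ changes it by $w$, up to reordering. So the image of $\gamma^s$ in $V/W_J$ is a holomorphic function of $(s,t)$. By pullback we obtain a deformation $X_s\to Z_s$ of the given flop, and $X_s$ is smooth for small $s$.

The roots of $E_8$ consist of the $6$ roots in $U$, the $72$ roots in $U^\perp$, and $162$ further roots. The last take the values $\pm(\xi^s_j+\nu(\eta))$ on $\gamma^s$, where $j=1,2,3$ and $\nu$ runs over $27$ weights of $E_6$. Since $\tau$ divides $\nu(\eta)$, the product
\[
\prod_j\bigl(\xi_j^s+\nu(\eta)\bigr)=-P_s(-\nu(\eta))
\]
is $\tau$ times a unit of $\C\{s,\tau\}$. The values of the roots in $U^\perp$ do not depend on $s$. So roots outside $U$ vanish only at $t=0$, and for some $M$ we have
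\[
\Delta(\gamma^s)=\bigl(4(p_1+s)^3-27tp_0^2\bigr)\cdot t^M\cdot(\text{unit}).
\]
This has order $M+1$ in $t$ when $s=0$, and order $M$ when $s\neq0$.

For $s\ne0$, the point $\gamma^s(0)=\sqrt s\,(e_1-e_2)$ is a nonzero multiple of a root of $K$. The roots orthogonal to it form $E_7$ in $\Phi$, and form $3A_1$ or $4A_1$ in $\Phi_J$. So the surface $\{t=0\}\subset Z_s$ has one singular point $z_s$, of type $E_7$. Since the roots in $U$ lie in $\Phi_J$, the exceptional set of $X_s\to Z_s$ consists only of the curves over $z_s$. Thus $X_s\to(Z_s,z_s)$ is a flop, and by Proposition~\ref{general} it has Dynkin type $E_7$.

The locus of the points $z_s$, including $z_0=0$, is finite and bijective over the $s$-disc, so it is a holomorphic section. By (F4),
\[
\mu(Z_s,z_s)=M-7=(M+1)-8=\mu(Z_0).\qedhere
\]
\end{proof}

\section{Recovering the marked diagram}

A \emph{base} of $\cR$ is a subset $\cB\subset\cR$ that is a basis of $\Z^r$ and in which each element of $\cR$ has coordinates of one sign. Write $m_b$ for the coordinate at $b\in\cB$. The \emph{label} of $b$ is $\delta_b=\max_{\beta\in\cR}m_b(\beta)$. Let $\delta(\cR)$ be the largest label in any base. These notions depend only on $\cR$, and so only on the GV invariants.

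If a base of $\Phi$ contains a base of $\Phi_J$, its other elements project to a base of $\cR$. Every base $\cB$ arises in this way: take a linear form positive on $\cB$, compose it with $\pi$, and choose a Weyl chamber whose closure contains the result. So each $\cB$ is identified with the complement in $\Gamma$ of a subdiagram $W$-conjugate to $J$, and every such subdiagram occurs. The labels are then coefficients of the highest root. In Bourbaki's numbering, where $4$ is the trivalent vertex, these coefficients are
\[
E_6\colon(1,2,2,3,2,1),\qquad E_7\colon(2,2,3,4,3,2,1),\qquad E_8\colon(2,3,4,6,5,4,3,2).
\]
We use the classification of parabolic subsystems \cite[Appendix~A]{GP}. Subdiagrams of $E_n$ of the same type are $W$-conjugate, except that in $E_7$ each of the types $3A_1$, $A_3+A_1$ and $A_5$ gives two classes.

\begin{lemma}\label{central}
Let $J$ be admissible and let $\Gamma$ have type $D$ or $E$. Then $J$ is conjugate to a subdiagram avoiding the trivalent vertex, except in the following seven cases in $E_8$. For each we list all possible marked sets, followed by their labels.
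\[
\begin{array}{l|l}
A_4+A_3&\{5\}\,(5)\\
2A_3&\{1,5\}\,(2,5);\quad\{2,5\}\,(3,5)\\
A_5&\{1,2,3\}\,(2,3,4);\quad\{1,2,8\}\,(2,3,2);\quad\{1,3,8\}\,(2,4,2);\quad\{2,7,8\}\,(3,3,2)\\
A_5+A_1&\{2,3\}\,(3,4);\quad\{3,8\}\,(4,2);\quad\{2,7\}\,(3,3)\\
D_4&\{1,6,7,8\}\,(2,4,3,2)\\
D_4+A_1&\{1,6,7\}\,(2,4,3);\quad\{1,6,8\}\,(2,4,2)\\
D_4+A_2&\{1,6\}\,(2,4)
\end{array}
\]
Outside these seven cases, $\delta(\cR)=\ell(\Gamma)$.
\end{lemma}

\begin{proof}
In $D_n$ no two vertices of $J$ are adjacent. If $n-2\in J$, the Weyl group of $\{n-2,n\}$ moves this vertex to $n$ and fixes the rest of $J$.

Deleting vertex $4$ from $E_6$, $E_7$, $E_8$ leaves $2A_2+A_1$, $A_3+A_2+A_1$, $A_4+A_2+A_1$ respectively. By inspection of the diagrams, these contain every admissible type apart from the seven listed. In $E_7$, the two classes of type $3A_1$ are represented by $\{1,5,7\}$ and $\{2,5,7\}$. The two classes of type $A_3+A_1$ are represented by $\{1,5,6,7\}$ and $\{2,5,6,7\}$. All of these avoid $4$. The table is read off the diagram of $E_8$.
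\end{proof}

\begin{prop}\label{diagram}
Suppose two flops have the same GV invariants, and have general sections with marked diagrams $(\Gamma,J)$ and $(\Gamma',J')$. Exclude the case where one is exceptional and the other has type $E_7$. Then the given bijection between their curves extends to an isomorphism of marked diagrams.
\end{prop}

\begin{proof}
The two flops have the same set $\cR$. It suffices to find a single base $\cB$ of $\cR$ and an isomorphism $\Gamma\to\Gamma'$ matching the two sets of vertices indexed by $\cB$. Indeed, this gives an isomorphism $\Phi\to\Phi'$ commuting with the projections to $\Z^r$. After composing with an element of $W_{J'}$, it takes the original positive roots to the original positive roots, and so it is the required isomorphism.

By Lemma~\ref{central}, the number $\delta(\cR)$ distinguishes the families $A,D,E_6,E_7,E_8$, except that $E_7$ shares the value $4$ with the last five rows of the table. This leaves the following cases.

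\emph{Case 1: $\Gamma=E_8$ and $\Gamma'=E_7$.} We show that this cannot occur. By our exclusion, $J$ has type $A_5$, $A_5+A_1$ or $D_4+A_2$.

For the first two types, $r\le3$ and some base has two labels equal to $3$. For this base, the vertices $3$ and $5$ of $E_7$ are marked. So $J'$ has type $2A_2+A_1$, $2A_2$ or $A_2+2A_1$. Each of these is conjugate to a subdiagram avoiding vertex $7$, so some base has a label $1$. This is impossible in $E_8$.

For $D_4+A_2$, take a base and let $b$ be its element of label $4$. We compute $n_b$ on both sides. In $E_8$, the set $\Phi_b$ consists of $8\cdot3$ roots, whose projections to $V_J$ are the pairs of weights from a minuscule orbit of $D_4$ and one of $A_2$. In the coordinates of Proposition~\ref{twin}, $u_{D_4}$ is proportional to $(1,\omega,\omega^2,0)$ with $\omega$ a primitive cube root of unity. Exactly two of the eight weights vanish on it. So $n_b=18\cdot\frac16+6\cdot\frac13=5$. In $E_7$, the marked set is $\{1,4\}$, $\{2,4\}$ or $\{4,6\}$. Then $n_b$ is $16\cdot\frac14$, $12\cdot\frac14$ or $12\cdot\frac13$ respectively. None of these equals $5$.

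\emph{Case 2: type $A$.} Here $J$ and $J'$ are empty, so $\Phi=\cR=\Phi'$.

\emph{Case 3: $\Gamma=D_n$ and $\Gamma'=D_{n'}$.} The positive roots having a coefficient $2$ are the $e_p+e_q$ with $p<q\le n-2$. Such a root has $m_i=0$ for $i<p$, has $m_i=1$ for $p\le i<q$, has $m_i=2$ for $q\le i\le n-2$, and has $m_{n-1}=m_n=1$. Recall also that the support of a root is connected, and that the sum of the simple roots along a path is a root.

Choose $\cB$ containing the trivalent vertex $c$ of $\Gamma$. We first show that $c$ is also trivalent in $\Gamma'$. It has label $2$, so it is a vertex $j\le n'-2$ of $\Gamma'$. Computing in $\Gamma$, we see that $m_b(\beta)=2$ implies $m_c(\beta)=2$. Hence no vertex $j'$ of $\Gamma'$ with $j<j'\le n'-2$ is marked. If $j<n'-2$, admissibility then forces $j=n'-3$, with $n'-1$ and $n'$ both marked. This gives three elements of $\cB$ whose pairwise sums all lie in $\cR$. That is impossible in $\Gamma$, where the trivalent vertex is marked. So $j=n'-2$.

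If $n\ge5$, then $b\in\cB$ lies on the long arm if and only if some $\beta$ has $m_c(\beta)=2$ and $m_b(\beta)<\delta_b$. By admissibility there is such a $b$. If $n=4$ there is none. So $n=4$ if and only if $n'=4$, and in that case triality gives the isomorphism.

Let $n\ge5$. An element $b$ of the long arm lies between $b'$ and $c$ if and only if every $\beta$ involving $b'$ and $c$ involves $b$. So $\cR$ determines the order of the marked vertices along the long arm. The one furthest from $c$ is vertex $1$ or vertex $2$, according to its label. Consecutive marked vertices $b,b^+$, with $b^+$ equal to $c$ or nearer to it, are at distance $1$ or $2$. The distance is $2$ if and only if some $\beta$ has $m_b(\beta)=0$ and $m_{b^+}(\beta)=2$. So $\cR$ determines $n$ and all these positions. The remaining elements of $\cB$ lie at $n-1$ or $n$, and these two vertices are exchanged by a diagram automorphism.

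\emph{Case 4: $\Gamma=\Gamma'$ has type $E$ and $\delta(\cR)=\ell(\Gamma)$.} Choose $\cB$ with an element $c$ of label $\ell(\Gamma)$. It is vertex $4$ on both sides. For $b\ne c$ put
\[
\kappa_b=\min\{m_c(\beta):\beta\in\cR,\ m_b(\beta)=\delta_b\}.
\]
This depends only on the vertex of $b$. The root tables in \cite{Bou} give the following values of $(\delta_b,\kappa_b)$.
\[
\begin{array}{c|ccccccc}
\text{vertex}&1&2&3&5&6&7&8\\ \hline
E_6&(1,0)&(2,3)&(2,2)&(2,2)&(1,0)\\
E_7&(2,4)&(2,3)&(3,4)&(3,3)&(2,2)&(1,0)\\
E_8&(2,4)&(3,5)&(4,5)&(5,6)&(4,6)&(3,6)&(2,6)
\end{array}
\]
In $E_7$ and $E_8$ these values determine the vertex. In $E_6$ we also use that $b$ and $b'$ lie on the same arm if and only if some $\beta$ involves both of them but not $c$. This determines all the vertices, up to one simultaneous diagram automorphism.

\emph{Case 5: $\Gamma=\Gamma'=E_8$ and $\delta(\cR)<6$.} Both $J$ and $J'$ appear in the table of Lemma~\ref{central}. Different rows have different collections of labels, so they appear in the same row. Choose $\cB$ to be the first entry of that row. Its labels single it out within the row. They also determine each vertex, except for the vertices $1$ and $8$ in the row $D_4$. Of these two, only vertex $8$ has the property that its sum with the element of label $3$ lies in $\cR$.
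\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The first statement is Proposition~\ref{diagram}. The second follows from Proposition~\ref{twin} and Lemma~\ref{mutoGV}. Exceptional flops have $r=4$ or $r=3$, and both kinds exist by Theorem~\ref{D}.
\end{proof}

\section{Recovering the valuations of the roots}

By \eqref{GV}, the GV invariants are sums of the $v_\alpha$. We now show that these sums determine the individual terms. Let $\gamma$ be a flop arc with monodromy $w$. For $q>0$, let $G_q$ be the group generated by $w$ and by the $W_K$ with $1/h_K\ge q$.

\begin{lemma}\label{orbit}
For $\beta\in\cR$, the set $\{\alpha\in\Phi_\beta:v_\alpha\ge q\}$ is empty or a single $G_q$-orbit.
\end{lemma}

\begin{proof}
The set is stable under $w$. By \eqref{vJ} it is also stable under the reflections in those $W_K$.

Let $\alpha$ and $\alpha'$ belong to it. They have the same orthogonal projection $\bar\beta\ne0$ to $V_J^\perp$. Since $w$ fixes no nonzero vector of $V_J$, the average of the vectors $w^j\alpha'$ is $\bar\beta$. Now $(\alpha,\bar\beta)=|\bar\beta|^2>0$, so $(\alpha,w^j\alpha')>0$ for some $j$. Then either $\alpha=w^j\alpha'$, or $\alpha-w^j\alpha'$ is a root. In the second case this root lies in $\Phi_J$ and has valuation at least $q$. So its reflection lies in $G_q$, and it exchanges $\alpha$ and $w^j\alpha'$.
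\end{proof}

\begin{prop}\label{valuations}
Let $J\subset\Gamma$ be admissible and not of type $D_4+A_1$. Let $\gamma$ and $\gamma'$ be flop arcs for $(\Gamma,J)$ with $n_\beta=n'_\beta$ for all $\beta$. After replacing them by $W_J$-translates, they have the same monodromy, and $v_\alpha=v'_\alpha$ for all $\alpha\in\Phi$.
\end{prop}

\begin{proof}
If $J$ is empty, this is \eqref{GV}. Otherwise put $\rho=\max_K1/h_K\le\frac12$. By (F5) we may assume that both arcs have monodromy $w$. All $h_K$ are at most $6$, so all exponents lie in $\frac1{60}\Z$. Put $V(q)=\ker(w-e^{2\pi iq})$.

By \eqref{vJ} we need only consider roots $\alpha\notin\Phi_J$. Such a root pairs with each root of $\Phi_J$ to give $0$ or $\pm1$. So each $\alpha_K$ is zero or a minuscule weight, and
\begin{equation}\label{norm}
\sum_K|\alpha_K|^2<2 .
\end{equation}
If $K$ has type $A$, use coordinates on $V_K$ indexed by $\Z/h_K$ and cyclically permuted by $w_K$. Then $u_K$ is proportional to $(\omega^j)_j$, for a primitive $h_K$-th root of unity $\omega$. The form $\alpha_K$ is the sum of the coordinates in a subset of $\Z/h_K$. The size of this subset, modulo $h_K$, depends only on $\pi(\alpha)$.

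\smallskip
\emph{The induction.} Say that the arcs \emph{agree below $q$} if $\min(v_\alpha,q)=\min(v'_\alpha,q)$ for all $\alpha$. This holds for $q=\frac1{60}$. When it holds, the set $\Psi_\beta=\{\alpha\in\Phi_\beta:v_\alpha\ge q\}$ is the same for both arcs, and
\begin{equation}\label{detect}
\text{some root of $\Psi_\beta$ vanishes on $\gamma_q$}\iff\text{some root of $\Psi_\beta$ vanishes on $\gamma'_q$.}
\end{equation}
Indeed, each side says that $n_\beta>\sum_{\alpha\in\Phi_\beta}\min(v_\alpha,q)$. We may apply to either arc the element $w$, or any $w_K$ with $1/h_K\ge q$. This changes neither its monodromy nor the numbers $\min(v_\alpha,q)$.

\smallskip
\noindent\textbf{Claim.} \emph{Suppose the arcs agree below $q$, where $q\le\rho$. After such changes, exactly the same roots of $\bigcup_\beta\Psi_\beta$ vanish on $\gamma_q$ and on $\gamma'_q$.}

\smallskip
The Claim says that the arcs then agree below $q+\frac1{60}$. By induction we may assume that they agree below $q=\rho+\frac1{60}$. For this $q$ we have $G_q=\langle w\rangle$. By Lemma~\ref{orbit}, both $v$ and $v'$ are constant on each $\Psi_\beta$. They agree on the rest of $\Phi_\beta$, so \eqref{GV} shows that the two constants are equal. It remains to prove the Claim.

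\smallskip
\emph{Case 1: $\dim V(q)\le1$.} There is nothing to prove unless exactly one of $\gamma_q$, $\gamma'_q$ is zero. Say $\gamma_q=0\neq\gamma_q'$. Then $V(q)\subset V_K$ for a component $K$, and $1/h_K<q$ because $u_K\ne0$. So $G_q$ acts on $V(q)$ by scalars. Every root of $\Psi_\beta$ vanishes on $\gamma_q$. If $\Psi_\beta$ is nonempty, then by \eqref{detect} one of its roots vanishes on $\gamma'_q$. By Lemma~\ref{orbit} they all do.

\smallskip
\emph{Case 2: $\dim V(q)\ge2$ and $q<\frac12$.} The components of $J$ have types among $A_1,\dots,A_5,D_4$, and two of them share the eigenvalue $e^{2\pi iq}$. Inspecting the subdiagrams of $E_8$ leaves two possibilities. Either $J=2A_3$ and $q=\frac14$, or $J=2A_2+jA_1$ for some $j$ and $q=\frac13$. Let $K,K'$ be the two components with Coxeter number $m=1/q$. Then
\[
\gamma_q=u_K+u_{K'},\qquad\gamma'_q=\lambda u_K+\lambda'u_{K'},\qquad\lambda\lambda'\ne0 .
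\]
For $\alpha$ in a fixed $\Phi_\beta$, the nonzero values of $\alpha(u_K)$ differ from one another by $m$-th roots of unity. Moreover, if $\alpha(u_K)=0$, then either $\alpha_K=0$, or $m=4$ and $|\alpha_K|^2=1$. Both statements follow by summing subsets of the third or fourth roots of unity, and both also hold for $K'$.

The Claim is clear if every root vanishing on $\gamma_q$ or on $\gamma'_q$ vanishes on both $u_K$ and $u_{K'}$. Otherwise, by symmetry, we may suppose that $\alpha(u_K)=-\alpha(u_{K'})\ne0$ for some $\alpha\in\Psi_\beta$. By \eqref{detect}, some $\alpha'\in\Psi_\beta$ satisfies
\[
\lambda\alpha'(u_K)+\lambda'\alpha'(u_{K'})=0 .
\]
Since $\alpha_K$ and $\alpha_{K'}$ are nonzero, so are $\alpha'_K$ and $\alpha'_{K'}$. By \eqref{norm}, the two terms cannot both vanish. Hence $\lambda/\lambda'$ is an $m$-th root of unity. Applying a power of $w_K$ to $\gamma'$ makes $\gamma'_q$ proportional to $\gamma_q$, which proves the Claim.

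\smallskip
\emph{Case 3: $q=\frac12$.} Here $J$ has a component $A_1$, since $q\le\rho$. So $J$ has no component $D_4$, and has at most one component of type $A_3$ or $A_5$. For a component $K$ of type $A_1$, $A_3$ or $A_5$, let $\nu_K$ be the sum of the coordinates with even index. Then $|\nu_K|^2=h_K/4$, and the $\nu_K$ are coordinates on $V(\frac12)$. Put
\[
a_K=\nu_K(\gamma_{1/2}),\qquad a'_K=\nu_K(\gamma'_{1/2}).
\]
These numbers are nonzero when $K$ has type $A_1$. The permitted changes let us change the signs of the $a_K$ and of the $a_K'$ independently.

Let $\alpha\in\Psi_\beta$. If $K$ has type $A_3$ or $A_5$, then $\alpha(u_K)=\alpha(\gamma_{1/h_K})=0$. A set of fourth or sixth roots of unity with sum zero is a union of antipodal pairs or an equilateral triangle. So either $\alpha_K=\pm\nu_K$, or $\alpha_K$ vanishes on $V(\frac12)$. The same is clear for $K$ of type $A_1$. Thus
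\[
\alpha(\gamma_{1/2})=\sum_{K\in T}\pm a_K
\]
for a set $T$ of components. We call the sets $T$ arising in this way \emph{supports}. By Lemma~\ref{orbit}, $T$ depends only on $\beta$, and all choices of sign occur in $\Psi_\beta$. By \eqref{norm} we have $|T|\le3$, and a support of size three consists of components $A_1$.

Call a support \emph{resonant} if one of its signed sums vanishes. By \eqref{detect}, the two arcs have the same resonant supports. We will normalise the signs so that the set of resonant supports determines which signed sums vanish. Doing this for both arcs proves the Claim.

\smallskip
\emph{(i) No triple is resonant.} Choose signs so that each $a_K$ is zero or has argument in $[0,\pi)$. For a support $\{K,K'\}$, one of $a_K,a_{K'}$ is nonzero, so $a_K+a_{K'}\ne0$. Hence the support is resonant if and only if $a_K-a_{K'}=0$. For smaller supports there is nothing to check.

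\smallskip
From now on some triple is resonant. Then $J$ has at least three components $A_1$, and hence none of type $A_3$ or $A_5$. So all $a_K$ are nonzero. It follows that each nonempty resonant support has exactly one vanishing sum, up to overall sign.

\smallskip
\emph{(ii) $\Gamma=D_n$.} From the roots $\pm e_i\pm e_j$ we read off the supports. The existence of a triple forces $n-1,n\in J$. Let $i,j$ range over the other vertices of $J$. The triples are all the sets $\{i,n-1,n\}$. The pairs are all the sets $\{i,j\}$, and possibly $\{n-1,n\}$.

Put $y_\pm=a_{n-1}\pm a_n$, so that $y_+^2\ne y_-^2$. The triple containing $i$ is resonant if and only if $a_i^2=y_+^2$ or $a_i^2=y_-^2$. This divides such $i$ into two classes, possibly empty. Two of them lie in the same class if and only if $\{i,j\}$ is resonant. Changing the sign of $a_n$ exchanges the classes, so we may arrange that the classes are the same for both arcs. If $\{n-1,n\}$ is a resonant support, we do this by arranging $y_-=0$, so that the second class is empty.

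Now choose signs so that $a_i=y_+$ in the first class and $a_i=y_-$ in the second. Normalise the remaining $a_i$ as in (i). Every resonant pair $\{i,j\}$ then satisfies $a_i=a_j$, and all the vanishing sums are determined.

\smallskip
\emph{(iii) $\Gamma$ has type $E$.} There are at most four components $A_1$. We first show that if $T\ne T'$ are supports of size three, their symmetric difference is a support. Take roots $\alpha,\alpha'$ with these supports. Each of the two common components contributes $\pm\frac12$ to $(\alpha,\alpha')$. As we reflect $\alpha'$ in these two components, the inner product takes three consecutive values, which must be $-1,0,1$. When it is $1$, the difference $\alpha-\alpha'$ is a root of valuation at least $\frac12$ with the required support.

Number the components so that $\{1,2,3\}$ is resonant, and choose signs so that
\[
a_1+a_2+a_3=0 .
\]
A resonant pair $\{i,j\}\subset\{1,2,3\}$ must then satisfy $a_i=a_j$. It remains to treat resonant supports containing a fourth component $4$.

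Suppose first that some pair containing $4$ is resonant, say $\{1,4\}$. Choose the sign of $a_4$ so that $a_4=a_1$. A resonant pair $\{j,4\}$ then satisfies $a_j=a_4$, and the vanishing sum for $\{2,3,4\}$ is $a_2+a_3+a_4$. If $\{1,2,4\}$ is resonant, then $a_2=\pm(a_1+a_4)=\pm2a_1$. The minus sign gives $a_3=a_4$, and the plus sign gives $a_3=-3a_4$. So the sign is determined by whether the support $\{3,4\}$ is resonant. The triple $\{1,3,4\}$ is treated in the same way.

Suppose finally that no pair containing $4$ is resonant, but that a triple containing $4$ is, say $\{1,2,4\}$. The support $\{3,4\}$ is not resonant, so $a_4\ne\pm(a_1+a_2)$. Choose the sign of $a_4$ so that $a_4=a_1-a_2$. If $\{1,3,4\}$ is resonant, the same reasoning gives $a_4=\pm(a_1-a_3)$. The minus sign would give $3a_1=0$, so the sign is plus. Likewise, if $\{2,3,4\}$ is resonant then $a_4=a_3-a_2$. This proves the Claim.
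\end{proof}

\section{Proof of Theorem~\ref{C}}

The implication (b)$\Rightarrow$(a) is Lemma~\ref{mutoGV}. The implication (b)$\Rightarrow$(c) is the theorem of L\^e and Ramanujam \cite{LR}: a $\mu$-constant family of isolated hypersurface singularities in $\C^m$, with $m\ne3$, has constant embedded topological type.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
By Proposition~\ref{twin} and Lemma~\ref{mutoGV}, we may assume that neither flop is exceptional. By Propositions~\ref{general} and~\ref{diagram}, they are then given by flop arcs $\gamma,\gamma'$ for the same admissible pair $(\Gamma,J)$, with $n_\beta=n'_\beta$ for all $\beta$. By Proposition~\ref{valuations}, we may assume that the arcs have the same monodromy $w$ and the same valuations $v_\alpha$.

Put $\gamma^s=(1-s)\gamma+s\gamma'$. The coefficient of $t^q$ lies in $\ker(w-e^{2\pi iq})$, so the image of $\gamma^s$ in $V/W_J$ is holomorphic in $(s,t)$. For each root $\alpha$, the coefficient of $t^{v_\alpha}$ in $\alpha(\gamma^s)$ is an affine function of $s$ that is nonzero at $s=0$ and at $s=1$. Let $\Sigma\subset\C$ be the complement of the finitely many zeros of these functions.

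For $s\in\Sigma$, the series $\gamma^s$ has the same root valuations as $\gamma$, so it is a flop arc. We obtain a family of flops over the connected curve $\Sigma$ that contains both given flops. Its Milnor number is constant by \eqref{GV} and \eqref{mu}.
\end{proof}

For the remaining implication we need a second topological invariant. Represent $Z$ in a closed Milnor ball, with link $L=\partial X$ and Milnor fibre $\mathcal F$. The manifold $X$ retracts onto its exceptional curves, so $H_3(X)=H_4(X)=0$. Hence the boundary map
\[
\partial\colon H^2(X)\cong H_4(X,L)\longrightarrow H_3(L)
\]
is an isomorphism. Since $L\cong\partial\mathcal F$, we can pull the Seifert form $\mathsf S$ on $H_3(\mathcal F)$ back to $H_3(L)$.

\begin{prop}\label{seifert}
Up to an overall sign, $\mathsf S(\partial D,\partial D)=\sum_{\beta>0}n_\beta\,(D\cdot\beta)^2$ for all $D\in H^2(X)$.
\end{prop}

\begin{proof}
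Perturb the arc as in (F3). This does not change the diffeomorphism type of $X$. The exceptional set becomes a union of disjoint $(-1,-1)$-curves $B_1,\dots,B_N$, of which $n_\beta$ have class $\beta$. The hypersurface $Z$ deforms to one with exactly $N$ nodes.

Let $X^\circ$ be the complement of tubular neighbourhoods of the $B_i$. Its boundary consists of $L$ and $N$ copies of $S^2\times S^3$. The Milnor fibre $\mathcal F$ is obtained by filling each copy with $D^3\times S^3$. The cores of these fillings are the vanishing cycles $\sigma_1,\dots,\sigma_N$ of the nodes.

Restrict the relative $4$-cycle dual to $D$ to $X^\circ$. Its boundary on $L$ is $\partial D$, and its boundary on the $i$-th copy of $S^2\times S^3$ is $\pm(D\cdot B_i)[S^3]$. Therefore
\[
\partial D=\sum_i\pm(D\cdot B_i)\,\sigma_i\quad\text{in }H_3(\mathcal F).
\]
After a further morsification, the $\sigma_i$ form part of a distinguished basis of vanishing cycles. In such a basis the Seifert matrix is triangular. Its diagonal entries all equal the same sign $\pm1$, and its entries on one side of the diagonal are the intersection numbers, up to sign \cite[Ch.~2]{AGV}. The $\sigma_i$ are disjoint, so $\mathsf S(\sigma_i,\sigma_j)=0$ for $i\ne j$. The formula follows.
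\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)} for one curve]
The embedded topological type determines the pair $(S^7,L)$ up to homeomorphism \cite{Sae}. It therefore determines $H_3(L)$, the Milnor number, and the Seifert form up to sign. Since $H_3(L)$ has rank $r$, the flop $X'$ also has one curve. By \eqref{mu} and Proposition~\ref{seifert}, the two flops have the same values of
\[
N=\sum_jn_j\qquad\text{and}\qquad e=\sum_j(j^2-1)n_j .
\]
In length one we have $e=0$, and in length two we have $e=3n_2>0$. By \cite[Cor.~1.6]{BW26} or \cite[Prop.~E]{KP}, the GV invariants in length at least three are
\[
(6,3,1),\quad(7,n,1)\ \text{with }n\ge4,\quad(6,5,2,1),\quad(8,6,4,2,1),\quad(6,6,4,3,2,1).
\]
The corresponding pairs $(N,e)$ are
\[
(10,17),\quad(n+8,\,3n+8),\quad(14,46),\quad(21,104),\quad(22,178).
\]
These pairs are distinct, and in none of them is $e$ divisible by $3$. So $(N,e)$ determines the GV invariants.
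\end{proof}

\end{document}
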